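\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tw}{\tilde\omega}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{An infinite Landau-Hopf cascade in a network of coupled self-oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite network of dissipatively coupled van der Pol oscillators with widely separated frequencies is considered. It is proved that, for most choices of the frequencies, a decrease of the coupling produces infinitely many soft quasi-periodic Hopf bifurcations. An attracting $n$-dimensional torus exists at every parameter value between the $n$th bifurcation and the next, and is quasi-periodic at most of these values. The tori converge to an infinite-dimensional torus with almost periodic motion. A cascade without gaps is also established for the weakly nonlinear ensemble of any finite number of globally coupled oscillators.
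\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question whether the Landau-Hopf scenario can run to its end in a dissipative system whose modes really interact. In this scenario~\cite{Landau,Hopf} a steady state gives way to a limit cycle, the cycle to a two-frequency torus, and so on indefinitely. Each step is soft and adds one independent frequency. Hopf gave an example with infinitely many steps, but its Fourier modes decouple exactly.

Interaction raises two objections. Ruelle and Takens~\cite{RT} showed that small perturbations can replace motion on a torus by a strange attractor. In addition, resonances can lock the frequencies. When the flow on a torus is locked, its loss of stability may be spread over a parameter interval, a ``bubble'', in which no torus need survive.

Kuznetsov, Kuznetsov, Sataev and Turukina~\cite{KKST} proposed to avoid these effects with five globally coupled van der Pol oscillators that differ in both excitation level and frequency. From computed Lyapunov exponents they identified five successive bifurcations, which at large detuning occur where the coupling equals the excitation parameters. The influence of resonances on such cascades was later studied numerically for discrete oscillators~\cite{KS}.

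On the rigorous side, a single quasi-periodic Hopf bifurcation is well understood~\cite{CI,BB,BHTB}. In particular, Chenciner and Iooss~\cite{CI} showed that arithmetic conditions on the critical torus ensure the birth of the next torus. Quasi-periodic tori of any given dimension are known near multiple Hopf points~\cite{Broer,LS}. The closest results are those of Kolesov, Rozov, Sadovnichii, Glyzin and Kulikov~\cite{KRS,GKR,Kul}, who found stable tori of arbitrarily high dimension, and cascades of them, in nonlinear evolution equations. To our knowledge, no earlier work proves an infinite cascade without gaps, with quasi-periodic motion at every stage, for one fixed family of interacting modes without rotational symmetry. We prove this for an infinite version of the model of Ref.~\cite{KKST}.

The main difficulty is uniformity. As the bifurcations accumulate, the attraction to the tori tends to zero, while the coupling between the first oscillators stays fixed. So the tori cannot be obtained from the persistence of normally hyperbolic manifolds alone. Moreover, infinitely many critical tori must be nonresonant at once, although they share their first frequencies. We meet both requirements with one normal form that depends on the \emph{dimension} of the torus as on a Lipschitz parameter.

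Several tools are borrowed. The iteration is of the Kolmogorov-Moser type~\cite{Moser}. The spatial weights and the product form of the Diophantine condition follow P\"oschel~\cite{Poschel} and Bourgain~\cite{Bourgain}. Covering arguments related to the one in Lemma~\ref{Lmeas} are used for Hamiltonian systems in Refs.~\cite{DFP,CDZZ}.

\section{Network of infinitely many coupled self-oscillators}

The equations of the network are
\begin{equation}\label{net}
\ddot x_j-(\lambda_j-x_j^2)\dot x_j+\omega_j^2x_j+\mu\Big(\dot x_j-\sum_kc_{jk}\dot x_k\Big)=0,\qquad j=1,2,\dots,
\end{equation}
where the coupling $\mu$ is the only control parameter. We understand them in the Li\'enard form
\begin{equation}\label{lien}
\dot x_j=-\omega_jw_j+(\lambda_j-\mu)x_j-\tfrac13x_j^3+\mu\sum_kc_{jk}x_k,\qquad \dot w_j=\omega_jx_j .
\end{equation}
The phase space consists of the sequences $(x_j,w_j)$ tending to zero, with the supremum norm. A trajectory is a continuous curve satisfying (\ref{lien}) componentwise. It is unique by Gronwall's inequality, and local existence follows from the diagonalization in Lemma~\ref{Lprep}.

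Fix $K,m,q>1$. We make three assumptions.
\begin{enumerate}
\item The excitation parameters decrease to a limit $\lambda_\infty$, with $|\lambda_1|\le K$. The gaps $\delta_j=\lambda_j-\lambda_{j+1}$ satisfy $K^{-1}j^{-m}\le\delta_j\le Kj^{-m}$.
\item The coefficients $c_{jk}$ are real, $c_{jj}=0$ and $\sum_k|c_{jk}|\le1$.
\item The frequencies are $\omega_j=\omega_j^0+\xi_j$, where $\omega^0_j\ge\Omega q^j$ and $|\omega^0_j-\omega^0_k|\ge\Omega q^{\max(j,k)}$ for $j\ne k$. The mistunings $\xi_j$ are independent and uniformly distributed on $[0,1]$.
\end{enumerate}
An example is $\lambda_j=1+1/j$, $\omega_j^0=2^{j+1}\Omega$, with the global coupling $c_{jk}=2^{-k}/(1-2^{-j})$, $k\ne j$. A chain with equal couplings between neighbors is also allowed. The coupling need not be weak compared with the excitation. As in Ref.~\cite{KKST}, it is the detuning that separates the modes.

\begin{theorem}\label{T1}
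For every $\eta>0$ there are $\Omega_0,C,\beta>0$, depending only on $K,m,q,\eta$, such that for $\Omega\ge\Omega_0$ the following holds with probability at least $1-\eta$. There are thresholds $\mu_1>\mu_2>\dots$ with $|\mu_n-\lambda_n|\le C\Omega^{-1}e^{-\beta n}$, and compact invariant sets $T(\mu)$, $\lambda_\infty\le\mu\le\mu_0:=\lambda_1+1$, continuous in $\mu$ in the Hausdorff metric, with these properties.
\begin{enumerate}
\item[(a)] For every $n\ge0$ and every $\mu$ in the window $\mu_{n+1}\le\mu<\mu_n$, the set $T(\mu)$ is an asymptotically stable Lipschitz torus of dimension $n$ (an equilibrium if $n=0$).
\item[(b)] The critical torus $T(\mu_{n+1})$ is analytic and quasi-periodic with $n$ independent frequencies. Its normal variational equation reduces to constant coefficients, with one imaginary pair of exponents and all others in the left half-plane. As $\mu\uparrow\mu_{n+1}$, the distance from $T(\mu)$ to $T(\mu_{n+1})$ is of exact order $(\mu_{n+1}-\mu)^{1/2}$.
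\item[(c)] In every window, for a set of $\mu$ of relative measure at least $1-\eta$, the torus $T(\mu)$ is analytic and quasi-periodic with $n$ independent frequencies.
\item[(d)] The set $T(\lambda_\infty)$ is an infinite-dimensional torus. Its flow is conjugate to a rotation with infinitely many rationally independent frequencies.
\end{enumerate}
\end{theorem}

The ensemble of Ref.~\cite{KKST} has only one frequency parameter $\Delta$, so it needs a separate statement. For $N\ge2$ oscillators it reads
\begin{equation}\label{fin}
\ddot x_j-\Big(\frac{\lambda_j}{\Omega}-x_j^2\Big)\dot x_j+\Big(1+\frac{j-1}{N-1}\Delta\Big)x_j+\frac{\mu}{\Omega(N-1)}\sum_{k=1}^N(\dot x_j-\dot x_k)=0 .
\end{equation}
The case computed there is $N=5$, $\lambda_j=j/10$, $\Omega=1$.

\begin{theorem}\label{T2}
Let $\lambda_1,\dots,\lambda_N$ be distinct and positive, let $D\subset(0,\infty)$ be a compact interval, and let $\eta>0$. For all large $\Omega$ there is a subset of $D$ of relative measure at least $1-\eta$ such that, for $\Delta$ in this subset, system (\ref{fin}) has a continuous family $T(\mu)$, $0\le\mu\le\max\lambda_j+1$, with properties (a)--(c). There are $N$ thresholds, which lie within $O(1/\Omega)$ of the numbers $\lambda_j$. The last window is $0\le\mu<\mu_N$.
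\end{theorem}

We put $\eps=1/\Omega$, assume $\eta<1/10$, and prove Theorem~\ref{T1} with $4\eta$ in place of $\eta$. The positive constants $C,c$ depend only on $K,m,q,\eta$ and on auxiliary constants chosen from them. They never depend on $n$, $j$, $\xi$ or $\eps$, and $\eps$ is chosen last. We use repeatedly that $j^Ce^{-\beta j}$ is bounded.

\section{Normal form for tori of all dimensions}

\subsection{Amplitude equations}

\begin{lemma}\label{Lprep}
Fix $R$. For small $\eps$, an invertible analytic change of variables, $O(\eps)$-close to $v_j=(x_j+iw_j)/2$ in the ball of radius $R$, takes (\ref{lien}) to
\begin{equation}\label{amp}
\dot v_j=\big[i\omega_j+\tfrac12(\lambda_j-\mu-|v_j|^2)\big]v_j+\sum_J F_{J,j}.
\end{equation}
Here $J$ runs over sets of at most five oscillators, and the field $F_J$ involves only their variables and components. With $v_j,\bar v_j$ treated as independent, $F_J$ is holomorphic for $|v_j|,|\bar v_j|\le Rq^{j/10}$, $|\mu|\le R$, $|\xi_j|\le2$. There it satisfies $|F_J|\le C\eps q^{-t/2}$, where $t=\max J$.
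\end{lemma}

\pf Put $u_{\pm j}=(x_j\pm iw_j)/2$ and $\omega_{-j}=-\omega_j$. Then $\dot u=(i\omega+L)u+g(u)$, where $g_{\pm j}=-(u_j+u_{-j})^3/6$. The matrix $L$ has bounded absolute row sums, and $L_{aa}=(\lambda_{|a|}-\mu)/2$. Let $e_{ab}=\eps q^{-\max(|a|,|b|)}$, so that $|\omega_a-\omega_b|^{-1}\le2e_{ab}$ for $a\ne b$.

We seek an off-diagonal $S$ and a diagonal $L'$ with $(i\omega+L)(1+S)=(1+S)(i\omega+L')$. This means
\[
L'={\rm diag}(L+LS),\qquad S_{ab}=\frac{i(L+LS-SL')_{ab}}{\omega_a-\omega_b}.
\]
The right side is a contraction on a ball in the norm $\sup|S_{ab}|/e_{ab}$. Hence $|S_{ab}|\le Ce_{ab}$ and $|L'_{aa}-L_{aa}|\le Ce_{aa}$, with holomorphic dependence on the parameters. Since $\sum_le_{al}e_{lb}\le C\eps e_{ab}$, the matrix $(1+S)^{-1}-1$ obeys the same bound as $S$. The equation for $S$ also gives $\sum_b|S_{ab}\omega_b|<\infty$, so $u=(1+S)u'$ can be differentiated term by term.

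The new nonlinearity is $(1+S)^{-1}g((1+S)u')$. Apart from $g(u')$, each term involves at most five oscillators, counting the intermediate index. It has a matrix factor bounded by $C\eps q^{-t}$, where $t$ is the largest of them.

The resonant part of $g_j$ is $-u_j^2u_{-j}/2$. The other three monomials have divisors $2\omega_j$ or $4\omega_j$. They are removed by a substitution $u'_j=v_j+\varphi_j(v_j,\bar v_j)$, where $\varphi_j$ is cubic with coefficients $O(\eps q^{-j})$. The error involves only oscillator $j$ and is at most $C\eps q^{-j}(Rq^{j/10})^5$. This substitution does not enlarge the sets $J$. \epf

\subsection{Parameters and norms}

Put $\lambda_0=\lambda_1+2$ and $\delta_0=2$. A \emph{base point} is a triple $p=(n,\mu_*,\xi)$ with $n\ge0$ and
\[
\mu_*\in I_n=[\lambda_{n+1}-\delta_{n+1}/2,\ \lambda_n-\eta\delta_n].
\]
We also allow $n=\infty$, with $I_\infty=\{\lambda_\infty\}$. The distance between base points is
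\[
|\mu_*-\mu_*'|+\sup_j|\xi_j-\xi'_j|+|\lambda_{n+1}-\lambda_{n'+1}| .
\]
Let $\mathcal A$ be the Banach algebra of bounded Lipschitz functions of $p$. If $n\ne n'$ and $\min(n,n')<t$, the distance is at least $K^{-1}t^{-m}$. This gives the following rule.

\medskip\noindent\textit{Rule L.} Suppose a function is bounded by $M$, and is $M$-Lipschitz on pairs of base points with $n=n'$ or $n,n'\ge t$. Then its norm in $\mathcal A$ is at most $Ct^mM$.
\medskip

At a base point write $\mu=\mu_*+d$ and $a_j=\lambda_j-\mu_*$, and use the coordinates
\[
v_j=\sqrt{a_j}\,e^{y_j+i\theta_j}\quad(j\le n),\qquad v_j=z_j\quad(j>n).
\]
Note that $a_j\ge\eta\delta_j$ for $j\le n$. We treat $d$ as a variable with $\dot d=0$. The field (\ref{amp}) becomes $\mathcal N^0+U+F$, where
\[
U=\tfrac12\sum_{j\le n}\big[a_j(1+2y_j-e^{2y_j})-d\big]\partial_{y_j}-\tfrac12\sum_{j>n}(d+z_j\bar z_j)(z_j\partial_{z_j}+\bar z_j\partial_{\bar z_j}).
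\]
The field $\mathcal N^0$ is the special case of
\[
\mathcal N=\sum_{j\le n}(\tw_j\partial_{\theta_j}-r_jy_j\partial_{y_j})+\sum_{j>n}\big[(i\tw_j-r_j)z_j\partial_{z_j}+{\rm c.c.}\big]
\]
with $\tw_j=\omega_j$, $r_j=a_j$ for $j\le n$, and $r_j=-a_j/2$ for $j>n$.

To compare different $n$, we expand all fields in one list of monomials
\[
\mm=e^{il\cdot\theta}y^\alpha z^{\alpha'}\bar z^{\alpha''}d^{\,\alpha_0}\,\partial ,
\]
where $\partial$ is one of $\partial_{\theta_j},\partial_{y_j},\partial_{z_j},\partial_{\bar z_j}$. A coefficient is zero at $p$ unless the monomial uses only the coordinates chosen at $p$. Each monomial has four characteristics.
\begin{itemize}
\item Its \emph{top} $t$ is the largest oscillator index in it, including that of $\partial$.
\item Its \emph{degree} is $|\alpha|+|\alpha'|+|\alpha''|+2\alpha_0$, reduced by one unless $\partial$ is angular.
\item Its \emph{charge} $k$ is $l+\alpha'-\alpha''$, with $k_j$ reduced by one for $\partial_{z_j}$ and increased by one for $\partial_{\bar z_j}$.
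\item Its \emph{size} is $|\mm|=\beta\big(t+\sum_jj|k_j|\big)+|\alpha|+|\alpha'|+|\alpha''|+\alpha_0$.
\end{itemize}
Put $\|X\|_\sigma=\sum_\mm\|X_\mm\|_{\mathcal A}\,e^{\sigma|\mm|}$. Fix $s\ge2$ so large that $e^{s-1}-1$ exceeds the bounds on $|d|,|y_j|,|z_j|$ that occur in Sec.~\ref{cascade}. These bounds depend only on $K$. Define $\beta$ by $e^{(s+3)\beta}=q^{1/10}$.

We claim that
\begin{equation}\label{F}
\|F\|_{s+2}\le C\eps .
\end{equation}
For large $R$, Lemma~\ref{Lprep} applies on the domain $|{\rm Im}\,\theta_j|\le(s+3)\beta j$, $|y_j|,|d|\le2e^{s+2}$, $|z_j|,|\bar z_j|\le2e^{(s+2)(1+\beta j)}$. Use Cauchy's estimates in the boundedly many variables of $F_J$, and let $t=\max J$. The weight of the top, the charge of $\partial$, and the division by $v_j$ in polar coordinates each cost at most $Ct^Cq^{t/10}$. Differentiation in $\mu_*$ and Rule L cost $Ct^C$. There are at most $Ct^4$ sets $J$ with a given $t$. So the norm is at most $C\eps\sum_t t^Cq^{-t/5}$, which proves (\ref{F}).

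In a bracket $[X,Y]=DY\,X-DX\,Y$, degrees and charges add, and sizes are subadditive. Differentiating $\mm$ gives a factor at most $C|\mm|$. Therefore, for $0<\sigma\le1$ and $s\le s'-\sigma<s'\le s+2$,
\begin{equation}\label{br}
\|[X,Y]\|_{s'-\sigma}\le C\sigma^{-1}\|X\|_{s'}\|Y\|_{s'},\qquad \|[U,Y]\|_{s'-\sigma}\le C\sigma^{-C}\|Y\|_{s'} .
\end{equation}
The second bound holds although $U$ has infinite norm. Indeed, the $j$th term of $U$ is entire, has zero charge, and commutes with every monomial whose top is below $j$. So it raises neither the top nor the charge, and summation over $j$ with Rule L costs only a power of the top.

\subsection{Elimination of the oscillating terms}

Call a monomial \emph{diagonal} if it occurs in $\mathcal N$. Call it \emph{removable} if it is not diagonal and has degree at most 0, or if it has degree 1 and nonzero charge. All other monomials are \emph{residual}. Let $\Pi$ be the projection onto the removable ones. For $0<\gamma<1$ and nonzero $k$ of finite support, set
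\[
\gamma_{\nu,k}=\gamma\,2^{-\nu}\prod_{k_j\ne0}(j|k_j|)^{-B},\qquad \gamma_{\infty,k}=\gamma_{0,k},\qquad B=\frac{2m}{m-1}.
\]

\begin{lemma}\label{Lkam}
For small $\eps$ there are diagonal fields $\mathcal N_\nu$, $\nu=0,1,\dots,\infty$, with frequencies $\tw^{(\nu)}$, and a residual field $Q$. They are defined at all base points and satisfy $\|\mathcal N_\nu-\mathcal N^0\|_s+\|Q\|_s\le C\eps$. Suppose that $p$ is \emph{nonresonant}, that is,
\begin{equation}\label{nr}
|k\cdot\tw^{(\nu)}(p)|\ge\gamma_{\nu,k}\quad\mbox{for all $k\ne0$ and all $\nu\le\infty$}.
\end{equation}
Then an analytic map $\Phi$, defined for $|y_j|,|z_j|,|d|\le e^{s-1}$ and preserving $d$, transforms (\ref{amp}) into $\mathcal N_\infty+U+Q$. The components of $\Phi-{\rm id}$ for oscillator $j$, and their Lipschitz constants, are at most $C\eps e^{-\beta j}$.
\end{lemma}

\pf At step $\nu$ the field is $\mathcal N+W+P$, where $W=U+Q$, $Q$ is residual and $P$ is removable. The initial splitting comes from (\ref{F}). We start with the norm index $s+2$ and lower it by $(\nu+1)^{-2}$ at step $\nu$. Assume inductively that $\|\mathcal N-\mathcal N^0\|+\|Q\|\le\sqrt\eps$.

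For a monomial in the coordinates chosen at $p$, we have $[\mathcal N,\mm]=\Lambda\mm$ with ${\rm Im}\,\Lambda=k\cdot\tw$. The only such removable monomials of zero charge are $\partial_{y_j}$ and $y_{j'}\partial_{y_j}$, with $j'\ne j$ and $j,j'\le n$. For them $\Lambda$ equals $r_j$ or $r_j-r_{j'}$. Since $|r_j-a_j|\le\sqrt\eps\,e^{-\beta j}$, we get $|\Lambda|\ge ct^{-m}$.

Let $\chi$ be a smooth even function that vanishes on $[-\frac12,\frac12]$ and equals 1 outside $(-1,1)$. On removable monomials define
\[
A\mm=\Lambda^{-1}\mm\quad(k=0),\qquad A\mm=\chi(k\cdot\tw/\gamma_{\nu,k})\,\Lambda^{-1}\mm\quad(k\ne0).
\]
Put $A\mm=0$ if $\mm$ does not fit the coordinates at $p$. By Rule L, the multiplier has norm at most $C|\mm|^C\gamma_{\nu,k}^{-2}$ in $\mathcal A$, where the last factor is omitted for $k=0$.

The function $2B\ln x-\sigma\beta x$ is at most $C/\sigma$ for $x\ge1$, and is negative for $x>C/\sigma^2$. Apply this with $x=j|k_j|\ge j$ and sum over $j$. The result is
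\[
\gamma_{\nu,k}^{-2}\le C4^\nu\exp(\sigma|\mm|+C\sigma^{-3}).
\]
We take $\sigma$ to be a fixed fraction of $(\nu+1)^{-2}$. Then $A$ and the brackets (\ref{br}) cost factors at most $\Gamma_\nu=\exp[C(\nu+1)^6]$.

Next solve $Y=A(P+\Pi[Y,W])$. All terms of $W$ have positive degree, and removable monomials have degrees $-1,0,1$. Hence
\[
Y=\sum_{i=0}^2\big(A\Pi[\,\cdot\,,W]\big)^iAP,\qquad \|Y\|\le\Gamma_\nu\|P\|,
\]
after enlarging the constant in $\Gamma_\nu$. Define the next field as $\mathcal N+W+G+\mathcal R$, where
\[
G=(1-\Pi)[Y,W],\qquad \mathcal R=[Y,P]+\sum_{i\ge2}\frac{{\rm ad}_Y^{\,i-1}}{i!}\big(G-P+[Y,P]\big).
\]
Its removable part is $\Pi\mathcal R$. The remaining new terms are added to $\mathcal N$ and $Q$.

By (\ref{br}), $i$ successive brackets with $Y$ cost at most $(Ci\|Y\|/\sigma)^i$. Thus $\|G\|\le\Gamma_\nu\|P\|$ and $\|\mathcal R\|\le\Gamma_\nu\|P\|^2$, provided $\Gamma_\nu\|P\|$ is small. Because $\sum2^{-\nu}\ln\Gamma_\nu<\infty$, induction gives $\|P_\nu\|\le(C\eps)^{2^\nu}$ and $\sum\Gamma_\nu\|P_\nu\|\le C\eps$. This closes the induction and proves the bounds at all base points. The recursion preserves reality.

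At a nonresonant point all the cutoffs equal 1, so $[\mathcal N,Y]=P+\Pi[Y,W]$. The next field is then exactly $e^{{\rm ad}_Y}(\mathcal N+W+P)$, the pullback by the time-one map of $Y$. The unbounded frequencies do not affect this identity. In the frame rotating with the frequencies $\omega_j$, all fields are Lipschitz in the supremum norm. In that frame $Y$ is continuously differentiable in time, because $[\mathcal N,Y]$ has finite norm.

Finally, the components of $Y$ for oscillator $j$, and their derivatives, are at most $Ce^{-\beta j}\|Y\|$ on a complex neighborhood of the domain. So the compositions of the time-one maps converge to a map $\Phi$ with the stated properties. \epf

\subsection{Avoiding resonances for all dimensions at once}

Adding separate estimates for each $n$ would give a divergent sum. The Lipschitz dependence on $n$ removes this obstacle. All functions below are pointwise limits of measurable expressions in the $\xi_j$, and so are measurable.

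\begin{lemma}\label{Lmeas}
Let $M_n(\xi)\in I_n$, $0\le n\le\infty$, be measurable functions with Lipschitz constants at most 1. For small $\eps$, the probability that at least one of the points $p_n=(n,M_n(\xi),\xi)$ violates (\ref{nr}) is at most $C_*\gamma^{1-1/m}$. Here $C_*$ depends only on $K$ and $m$.
\end{lemma}

\pf Fix $\nu$ and $k$, and let $|k|=\max|k_j|$. The function $k\cdot(\tw^{(\nu)}-\omega)$ of $p$ has Lipschitz constant at most $C\eps\sum|k_j|e^{-\beta j}\le|k|/4$. Choose $j$ with $|k_j|=|k|$. Then $k\cdot\tw^{(\nu)}(p_n)$ is monotone in $\xi_j$, with slope at least $|k|/2$ in modulus. Therefore
\[
{\rm Prob}\{|k\cdot\tw^{(\nu)}(p_n)|<x\}\le4x/|k| .
\]
For $n\ge n_0\ge1$, the point $p_n$ is within $C_*n_0^{1-m}$ of $p_{n_0}$. So a violation at any such $n$ implies
\[
|k\cdot\tw^{(\nu)}(p_{n_0})|<\gamma_{\nu,k}+C_*|k|n_0^{1-m}.
\]
Treating the indices $n<n_0$ separately, we bound the probability of a violation by $C_*(n_0\gamma_{\nu,k}+n_0^{1-m})$. The choice $n_0=\lceil\gamma_{\nu,k}^{-1/m}\rceil$ gives $C_*\gamma_{\nu,k}^{1-1/m}$. The sum over $\nu$ and $k$ converges, since $B(1-1/m)=2$ and $\prod_j(1+\pi^2/3j^2)<\infty$. \epf

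From now on $\gamma$ is fixed so that $C_*\gamma^{1-1/m}\le\eta^2$, and $\tw_j,r_j$ refer to $\mathcal N_\infty$.

\section{The cascade of quasi-periodic bifurcations}\label{cascade}

\subsection{Passage through a threshold}

For finite $n$, Lemma~\ref{Lkam} gives
\[
r_{n+1}(n,\mu_*,\xi)=\tfrac12(\mu_*-\lambda_{n+1})+O(\eps e^{-\beta n}),
\]
with the same bound for the Lipschitz constant of the error. So $r_{n+1}$ has a unique zero in $I_n$, which we call $\mu_{n+1}(\xi)$. It lies within $C\eps e^{-\beta n}$ of $\lambda_{n+1}$ and is $C\eps$-Lipschitz in $\xi$. By Lemma~\ref{Lmeas}, with probability at least $1-\eta^2$ all the points $(n,\mu_{n+1},\xi)$ and $(\infty,\lambda_\infty,\xi)$ are nonresonant. We fix such a $\xi$.

Use the normal form at $(n,\mu_{n+1},\xi)$ in the range
\[
-\tfrac23\delta_{n+1}\le d=\mu-\mu_{n+1}\le\tfrac23\delta_n .
\]
Put $\zeta=z_{n+1}$, $h=|d|$, $b_j=\lambda_j-\mu$ and $y_j^0=\frac12\ln(b_j/a_j)$. The equations become
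\begin{equation}\label{nf}
\begin{array}{ll}
\dot\theta_j=\tw_j+E_j^\theta,\qquad \dot y_j=\frac12b_j\big(1-e^{2(y_j-y_j^0)}\big)+E_j,&\quad j\le n,\\[3pt]
\dot\zeta=\big[i\tw_{n+1}-\frac12(d+|\zeta|^2)\big]\zeta+E_{n+1},&\\[3pt]
\dot z_j=\big[i\tw_j+\frac12(b_j-|z_j|^2)\big]z_j+E_j,&\quad j\ge n+2.
\end{array}
\end{equation}
The terms $E$ consist of $Q$ and the corrections to the rates $r_j$, $j\ne n+1$. In this range $b_j>0$ for $j\le n$ and $b_j<0$ for $j\ge n+2$. Assumption 1 gives
\begin{equation}\label{b}
|b_j|\ge c\max(j^{-m},h)\quad(j\ne n+1),\qquad |y_j^0|\le Cj^mh\quad(j\le n).
\end{equation}
Also, $h$ and $|y_j^0|$ are bounded in terms of $K$ alone.

The key estimate is the following. Suppose that, within the domain of $\Phi$,
\[
h\le H\le C,\qquad |\zeta|^2\le CH,\qquad |y_l|\le Cl^mH,\qquad |z_l|\le CH\quad(l\ge n+2).
\]
Then
\begin{equation}\label{key}
|E_j^\theta|,\ |E_j|\le C\eps e^{-\beta j}H\quad(j\ne n+1),\qquad |E_{n+1}|\le C\eps e^{-\beta n}H^{3/2}.
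\end{equation}

To prove it, list the monomials that remain. Every monomial of $E_j^\theta$ or $E_j$, $j\ne n+1$, contains $d$, some $y_l$, some $z_l$ or $\bar z_l$ with $l\ge n+2$, or two of the factors $\zeta,\bar\zeta$. Indeed, an angular term whose only nonangular factor is $\zeta$ or $\bar\zeta$ has degree 1 and nonzero charge, and has been removed. In $E_{n+1}$, a monomial of degree 1 has zero charge, and so is $y_l\zeta\partial_\zeta$. A monomial of higher degree contains either three nonangular factors, or $d$ and one more. Estimate these factors, at most three in number, by the hypothesis, and bound the others by $e^s$. This loses at most $Ct^{3m}$, which the weight $e^{s\beta t}$ absorbs because $s\ge2$. The same proof works for complex variables with $|{\rm Im}\,\theta_j|\le\beta$.

\medskip\noindent\textit{The case $d=0$.} The torus $y=z=0$ is invariant and carries a linear flow with independent frequencies. Since $U$ and $Q$ have positive degree, its normal exponents are $-r_j$ for $j\le n$ and $-r_j\pm i\tw_j$ for $j>n$. All the $r_j$ are positive except $r_{n+1}=0$.

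To prove stability, let $H$ be the maximum of $|\zeta|^2$, all $|y_j|$, and all $|z_j|$ with $j\ge n+2$. When $H>0$, only finitely many coordinates can attain it, locally in time. If $|\zeta|^2=H$, then (\ref{key}) shows that $|\zeta|^2$ decreases at a rate at least $(1-C\eps)H^2$. If another coordinate attains a small $H$, it decreases at a rate at least $c|b_j|H\ge c\delta_{n+1}H$. So the upper right derivative of $H$ is at most $-c_nH^2$, with $c_n>0$, and the torus is asymptotically stable.

\medskip\noindent\textit{The case $d\ne0$.} We need a version of the Lyapunov-Perron argument.

\begin{lemma}\label{Lgraph}
Consider, for finitely many angles $\theta$ and for $\sup|u_j|\le\rho$, the system
\[
\dot\theta=\tw+f(\theta,u),\qquad \dot u_j=(i\omega'_j-\kappa_j)u_j+g_j(\theta,u),
\]
where $g$ maps sequences tending to zero to such sequences. Suppose that $C\ge\kappa_j\ge\kappa>0$, $|g_j|\le\rho\kappa_j/2$, ${\rm Lip}\,g_j\le\kappa_j/10$ and ${\rm Lip}\,f\le\kappa/10$. Then the trajectories staying in the box for all time fill a Lipschitz graph over the torus of angles. The graph is asymptotically stable.
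\end{lemma}

\pf The bound on $g_j$ makes the box forward invariant. A trajectory in the box for $t\le0$ with $\theta(0)=\theta_0$ is a fixed point of
\[
\theta(t)=\theta_0+\tw t-\int_t^0f\,dt',\qquad u_j(t)=\int_{-\infty}^te^{(i\omega_j'-\kappa_j)(t-t')}g_j\,dt' .
\]
Measure differences with the weight $e^{\kappa t/2}$. Both integrals then have Lipschitz constant at most $1/5$. So the fixed point is unique, is Lipschitz in $\theta_0$, and satisfies $|u_j|\le\rho/2$. Its values at $t=0$ form the graph.

Compare any trajectory in the box on $[0,\tau]$ with the trajectory on the graph that has the same angles at time $\tau$. Let $M$ be their maximal difference with the weight $e^{\kappa(t-\tau)/2}$. The same estimates give $M\le2\rho e^{-\kappa\tau/2}+M/5$. Thus the graph attracts the box uniformly. \epf

In (\ref{nf}) put $y_j=y_j^0+hu_j$ for $j\le n$ and $z_j=hu_j$ for $j\ge n+2$. For the critical oscillator put
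\[
\zeta=\sqrt h\,u_{n+1}\quad(d>0),\qquad \zeta=\sqrt h\,e^{u_{n+1}+i\theta_{n+1}}\quad(d<0).
\]
There are $n$ angles for $d>0$ and $n+1$ angles for $d<0$. The linear damping rates are
\[
\kappa_j=b_j\ \ (j\le n),\qquad \kappa_j=|b_j|/2\ \ (j\ge n+2),
\]
while $\kappa_{n+1}=h/2$ for $d>0$ and $\kappa_{n+1}=h$ for $d<0$. By (\ref{b}) we may take $\kappa=ch$.

Apply (\ref{key}) with $H=h$ on the complex domain $|u_j|\le2\rho$, $|{\rm Im}\,\theta_j|\le\rho$, where $\rho\le\min(\beta,\frac12)$. It gives
\[
|g_j|\le C(\rho^2+\eps)\kappa_j,\qquad |f|\le C\eps h .
\]
By Cauchy's estimate, the Lipschitz constants are at most these bounds divided by $\rho$. Choose $\rho$ small and then $\eps$ small. The hypotheses of Lemma~\ref{Lgraph} now hold \emph{for all $n$ and all $d\ne0$ in the range at once}.

We obtain a stable $n$-torus above the threshold and a stable $(n+1)$-torus below it. As a fixed point of a contraction, each depends continuously on $d$. As $d\to0$, both converge to the critical torus, because the boxes shrink to it. For $d<0$ we have $|\zeta|\asymp\sqrt h$, while the other normal coordinates are $O(h)$ at fixed $n$. All coordinate changes are bi-Lipschitz and are Lipschitz in $d$. This proves the square-root law in (b).

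We also record a sharper bound. A function that is bounded for all time and obeys $d|u|/dt\le-\kappa|u|+M$ satisfies $|u|\le M/\kappa$. The explicit terms in the equation for each $u_j$ damp it at a rate at least $c\kappa_j$. Hence, on these tori,
\begin{equation}\label{sharp}
|u_j|\le C\eps j^me^{-\beta j}.
\end{equation}

\subsection{Joining the windows}

In the $n$th window, $n\ge1$, we have two families of $n$-tori. One issues from $\mu_n$ and the other from $\mu_{n+1}$, and each covers about two thirds of the window. We show that they coincide where they overlap. For $\lambda_{n+1}+\eta\delta_n\le\mu\le\lambda_n-\eta\delta_n$, consider the tube
\begin{equation}\label{tube}
\big|\ln\big(|v_j|/\sqrt{b_j}\big)\big|\le\sqrt\eps\quad(j\le n),\qquad |v_j|\le\sqrt\eps\,j^{-m}\quad(j>n).
\end{equation}
Its definition does not involve either normal form. Take either normal form whose range contains $\mu$, so that $h\ge\eta\delta_n/2$. By (\ref{sharp}) and the bound on $\Phi-{\rm id}$, its torus lies in the tube.

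Conversely, take a trajectory that stays in the tube for all time. In the normal form coordinates, the critical oscillator has $|u|\le C\sqrt\eps\le\rho$. Let $V\le2\sqrt\eps$ be the supremum of $|y_j-y_j^0|$ and $|z_j|$ over time and over the other oscillators. Apply (\ref{key}) with $H=h+V$. The damping argument used for (\ref{sharp}), together with (\ref{b}), gives
\begin{equation}\label{V}
V\le C\eps(h+V).
\end{equation}
Thus $V\le\rho h$. The trajectory stays in the box of Lemma~\ref{Lgraph}, and therefore lies on the torus.

So either torus is the maximal invariant set in (\ref{tube}), and the two families agree. They define a continuous family $T(\mu)$ for $\mu>\lambda_\infty$. The window $n=0$ is covered by the first normal form alone, since $\frac23\delta_0>1$. This proves (a) and (b).

\subsection{Quasi-periodic motion and the limit of the cascade}

For a fixed $\tau\in[\eta,1-\eta]$, apply Lemma~\ref{Lmeas} to $M_n=\lambda_{n+1}+\tau\delta_n$ and $M_\infty=\lambda_\infty$. The probability that some $p_n$ is resonant is at most $\eta^2$. By Fubini's theorem and Markov's inequality, with probability at least $1-\eta$ the values of $\tau$ for which this happens have measure at most $\eta$.

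For every other $\tau$ and every finite $n\ge1$, take the normal form at $p_n$ with $d=0$. It has the analytic quasi-periodic torus $y=z=0$. This torus lies in (\ref{tube}), and so is contained in $T(M_n)$. Both are tori of dimension $n$, so they are equal by invariance of domain. The good values of $\mu$ occupy a fraction at least $1-3\eta-C\eps$ of every window. The total excluded probability is at most $\eta+\eta^2$. This proves (c).

On these tori each excited oscillator contributes a simple normal Lyapunov exponent close to $-(\lambda_j-\mu)$. Each unexcited oscillator contributes a \emph{double} exponent close to $-(\mu-\lambda_j)/2$. Thus two equal exponents approach zero before each bifurcation. This is the signature by which the bifurcations were recognized in Ref.~\cite{KKST}.

For (d), use the normal form at $(\infty,\lambda_\infty,\xi)$ with $d=0$, and define $T(\lambda_\infty)$ by $y=0$. Since $a_j\to0$, this is a continuous injective image of the infinite product of circles. By (\ref{nr}) with $\nu=\infty$, its frequencies are independent, so the flow on it is minimal. Every monomial of $E_j$ now contains some $y_l$, so (\ref{V}) holds with $h=0$ and gives $V=0$. Hence $T(\lambda_\infty)$ is the maximal invariant set in the tube (\ref{tube}) with $n=\infty$.

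By (\ref{sharp}), all the tori $T(\mu)$ lie in the compact set $|v_j|\le Cj^{(1-m)/2}$. Any Hausdorff limit of them as $\mu\downarrow\lambda_\infty$ is nonempty and invariant. It lies in the tube with $n=\infty$, because (\ref{sharp}) gives $|\ln(|v_j|/\sqrt{b_j})|\le C\eps$ for each fixed $j$ once $\mu$ is close to $\lambda_\infty$. By minimality the limit equals $T(\lambda_\infty)$. Theorem~\ref{T1} is proved.

\subsection{The finite ensemble}

We now prove Theorem~\ref{T2}. Multiply $x_j$ by $\sqrt\Omega$ and divide time by $\Omega$. Then (\ref{fin}) takes the form (\ref{net}), with $c_{jk}=1/(N-1)$ for $k\ne j$ and
\[
\omega_j=\Omega\,\varpi_j(\Delta),\qquad \varpi_j=\sqrt{1+(j-1)\Delta/(N-1)} .
\]
To handle the last window, add an uncoupled oscillator with frequency $\Omega\varpi_{N+1}$ and excitation parameter $-\min\lambda_j$. It is damped for $\mu\ge0$, so it is at rest on every compact invariant set. Number the oscillators by decreasing excitation, and use only base points with $n\le N$.

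The assumptions on gaps and frequency separation hold for these finitely many oscillators, with suitable constants and with $\Omega$ replaced by a fixed multiple. The only change is that the parameter $\xi$ is replaced by $\Delta$. For this we use R\"ussmann's nondegeneracy argument~\cite{Russ}.

The functions $\varpi_j$ are analytic. They are linearly independent, since one is constant and the others have distinct branch points. By compactness there are $l\ge1$ and $c_1>0$ such that
\begin{equation}\label{nd}
\max_{0\le i\le l}\big|\partial_\Delta^i(k\cdot\varpi)\big|\ge c_1|k|\qquad\mbox{for all }\Delta\in D,\ k\in\mathbb R^{N+1}.
\end{equation}
Let $\mathcal A$ now be the algebra of $C^{l+1}$ functions of $(\mu_*,\Delta)$, for each $n$. Take $B=2l$, and replace $\gamma_{\nu,k}$ by $\Omega\gamma_{\nu,k}$ in (\ref{nr}) and in the cutoff.

Lemma~\ref{Lprep} holds on a complex neighborhood of $D$, so (\ref{F}) remains true. The function $\Lambda/\Omega$ has $C^{l+1}$ norm at most $C|\mm|$. Hence the multiplier of $A$ has norm at most $C|\mm|^C\gamma_{\nu,k}^{-C}$, which is all that the proof of Lemma~\ref{Lkam} needs. By the implicit function theorem, the thresholds are bounded in $C^{l+1}(D)$.

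Along a threshold, or at a constant $\mu_*$, the function $\psi=k\cdot\tw^{(\nu)}/(\Omega|k|)$ is $O(\eps)$-close in $C^{l+1}$ to $k\cdot\varpi/|k|$. By (\ref{nd}), $D$ splits into a bounded number of intervals, on each of which one derivative $\psi^{(i)}$, $0\le i\le l$, has modulus at least $c_1/4$. The classical sublevel estimate says that $|\psi^{(i)}|\ge c_1/4$ on an interval, with $i\ge1$, implies ${\rm meas}\{|\psi|<x\}\le C_i(x/c_1)^{1/i}$ there. For $i=0$ and small $x$ this set is empty.

Summing over $k$, $\nu$ and the finitely many $n$, we find that the resonant values of $\Delta$ have measure at most $C_*\gamma^{1/l}$, with $C_*$ independent of $\gamma$ and $\Omega$. This replaces Lemma~\ref{Lmeas}, and the proofs of (a)--(c) apply without change. Restricting to $\mu\ge0$ removes about half of the last window, which is allowed for by decreasing $\eta$. Theorem~\ref{T2} follows.

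\section{Conclusion}

A network of interacting van der Pol oscillators can thus realize the whole Landau-Hopf scenario under variation of one parameter. For most frequencies, infinitely many sharp and soft bifurcations follow one another with no bubbles between them, and the cascade ends in almost periodic motion. There is no conflict with the argument of Ruelle and Takens. Outside the quasi-periodic set of couplings the attracting torus persists, but the motion on it is not specified and may be locked or chaotic.

The stability proved here is local. The bounds on $\Omega$ have not been evaluated, so the particular values $\Omega=1$, $\Delta=3$ used in the computations of Ref.~\cite{KKST} are not certified. It also remains open whether an infinite cascade occurs for such a network with bounded frequencies.

\end{document}
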